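# Smooth gravitational collapse to extremal solutions with Λ > 0: the sharp mass threshold and the global structure of the black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the formation of the extremal Schwarzschild–de Sitter and Nariai solutions for the spherically symmetric Einstein-scalar field system with $\Lambda>0$ and scalar field mass $\mathfrak m$. Tapia del Moral recently constructed $C^k$ data on $\mathbb S^3$ forming the extremal black hole for every $\mathfrak m\ge0$, and the extremal white hole and Nariai for $\mathfrak m>\sqrt\Lambda/2$. We prove that this last condition is necessary, which settles the open range $0<\mathfrak m\le\sqrt\Lambda/2$, and that all three solutions can be formed from $C^\infty$ data. For every $\mathfrak m\ge0$ we also construct counterexamples to the third law whose Penrose diagram is completely determined: the future boundary consists of two spacelike curvature singularities that meet at the endpoint of the extremal horizons. In the white hole case, a spacelike future null infinity emanates from that endpoint.

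## 1 Introduction

The third law of black hole thermodynamics [BCH73], in Israel's formulation [Isr86], asserts that no regular process obeying the weak energy condition makes a subextremal black hole extremal in finite time. Kehle and Unger [KU22] disproved it using a charged scalar field, and Czimek [Czi26] has since done so in vacuum using extremal Kerr horizons.

When $\Lambda>0$, extremality requires neither charge nor rotation. The extremal Schwarzschild–de Sitter solution has two time orientations, the *black hole* and the *white hole*, and the Nariai solution is a third extremal spacetime. Tapia del Moral [TdM26] studied their formation, in spherical symmetry, for the system
$$\mathrm{Ric}(g)=(\Lambda+\mathfrak m^2\phi^2)\,g+2\,d\phi\otimes d\phi,\qquad \Box_g\phi=\mathfrak m^2\phi .\tag{1.1}$$
She showed that the black hole forms from data on $\mathbb S^3$ for every $\mathfrak m\ge0$. She also showed that the white hole and Nariai form if $\mathfrak m>\sqrt\Lambda/2$ and do not form if $\mathfrak m=0$.

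Three matters were left unresolved. The range $0<\mathfrak m\le\sqrt\Lambda/2$ was posed as an open problem. The solutions have only finite regularity. Finally, their Penrose diagrams were only conjectured, since Cauchy horizons could emanate from the centres or from the endpoint of the horizons.

**Theorem 1 (Rough statement).** *For every $\mathfrak m\ge0$ there are smooth, spherically symmetric data on $\mathbb S^3$ in whose evolution a subextremal Schwarzschild–de Sitter black hole becomes exactly extremal in finite time. The evolution has connected apparent horizons and no Cauchy horizon, and its black hole regions end in spacelike singularities. The extremal white hole and Nariai form from spherically symmetric data if and only if $\mathfrak m>\sqrt\Lambda/2$, and the data can then be taken smooth.*

### 1.1 Statements of the main results

All data are spherically symmetric data on $\Sigma\cong\mathbb S^3$ with two regular centres. Let $X$ be one of the three extremal solutions. Following [TdM26], we say that the data **form $X$** if their future maximal globally hyperbolic development contains a double null rectangle of $X$ whose future edges lie on null cones disjoint from $\Sigma$. For the black hole and the white hole, these edges must be future complete portions of the two degenerate horizons. They meet at a boundary point, denoted $\mathcal P$ and $\mathcal P'$ respectively.

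A boundary curve is called *spacelike* if, in double null coordinates, it is the graph of a continuous, strictly decreasing function.

**Theorem 1.1.** *Let $\mathfrak m\ge0$ and $0<M,M'<\frac1{3\sqrt\Lambda}$. There exist $C^\infty$ data for (1.1) that form the extremal black hole and whose future development has the following properties.*

*(i) Behind each extremal horizon, and at earlier advanced time, lies a double null rectangle of the static region of subextremal Schwarzschild–de Sitter, with one edge on its black hole horizon. The mass is $M$ on the left and $M'$ on the right.*

*(ii) The future boundary consists of $\mathcal P$ and two spacelike curves on which $r\to0$, joining $\mathcal P$ to the endpoints of the centres. In particular there is no Cauchy horizon and no further event horizon.*

*(iii) The Kretschmann scalar blows up on both curves, and the development is future $C^2$-inextendible.*

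*(iv) The left and right apparent horizons are connected. They are achronal if $\mathfrak m=0$.*

**Theorem 1.2.** *Let $X$ be the extremal white hole or the Nariai solution.*

*(a) If $0\le\mathfrak m\le\sqrt\Lambda/2$, no $C^2$ spherically symmetric solution of (1.1) forms $X$.*

*(b) If $\mathfrak m>\sqrt\Lambda/2$, then for any $M,M'$ as above there are $C^\infty$ data that form $X$ and contain the two subextremal rectangles of Theorem 1.1(i).*

*(c) For the white hole solutions in (b), the future boundary on either side of $\mathcal P'$ begins with a spacelike curve. On it $r\to\infty$, and the radial null geodesics that reach it are future complete.*

Theorem 1.1 establishes the diagram conjectured for the black hole in [TdM26, §1.2.3]. It also extends the connectedness of the apparent horizons, known there for $\mathfrak m=0$, to all masses. Theorem 1.2(c) establishes the conjectured picture near $\mathcal P'$. We do not determine the rest of the future boundary in the white hole and Nariai cases.

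Our solutions differ from those of [TdM26] in two respects. They are homogeneous, not de Sitter, near the centres, and a thin layer of matter separates the subextremal rectangles from the event horizons.

### 1.2 Relation to previous work

The gluing framework and the use of the Borsuk–Ulam theorem come from [KU22]. The Hardy-type profiles that produce Nariai and white hole spheres come from [TdM26].

For extremal Reissner–Nordström, Schneider [Sch26] obtained a lower bound on the scalar charge, and Lee [Lee26] found the sharp threshold for gluing of finite order. Our proof of Theorem 1.2(a) uses a monotone quantity of the same shape as Lee's, a square divided by $\partial_vr$. Lee's function is built from the charge, whereas ours is a truncated logarithmic one.

Van de Moortel [VdM25] combined spacelike and characteristic gluing with an FLRW core to produce spacelike singularities at the centre. We borrow both ideas. His solutions are $C^k$, massless, asymptotically flat and subextremal.

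Extension principles are developed in [Kom13, DR16]. Spacelike null infinity beyond subextremal cosmological horizons was obtained in [CNO18]. Hod [Hod26] discusses the thermodynamic reading of [TdM26]; only Israel's geometric formulation is at issue here.

### 1.3 Overview of the strategy

We build each event horizon as a cone emanating from a centre. It starts in a very small collapsing FLRW region, which fixes the behaviour at the centre. It then stays close to a small black hole for a long time, so that the red-shift damps the outgoing radiation. Two short pulses raise the mass, first to $M$ and then to the extremal value. Each pulse is glued to finite order, and the remaining derivatives are matched on a thin spacelike collar.

For $\mathfrak m>0$ the usual monotonicity in the trapped region fails. We replace it by a weighted maximum principle, valid up to the degenerate horizon, and by a new monotone quantity near $r=0$.

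**Outline of the paper.** Section 2 contains the equations and the local theory. The gluing theorems are stated in Section 3 and proved in Section 4. Section 5 contains the interior estimates, and Section 6 the proofs of Theorems 1.1 and 1.2.

## 2 The Einstein-scalar field system in spherical symmetry

### 2.1 Double null gauge

Rescale so that $\Lambda=1$, and put $\mu=\mathfrak m^2/\Lambda$, $V=1+\mu\phi^2$ and $\psi=r\phi$. For $g=-\Omega^2du\,dv+r^2g_{\mathbb S^2}$, the system reads
$$\partial_u\partial_vr^2=\tfrac12\Omega^2(r^2V-1),\tag{2.1}$$
$$\partial_u(\Omega^{-2}\partial_ur)=-r\Omega^{-2}(\partial_u\phi)^2,\qquad\partial_v(\Omega^{-2}\partial_vr)=-r\Omega^{-2}(\partial_v\phi)^2,\tag{2.2}$$
$$\partial_u\partial_v\psi=\big(r^{-1}\partial_u\partial_vr-\tfrac14\mu\Omega^2\big)\psi,\tag{2.3}$$
$$\partial_u\partial_v\log\Omega^2=\frac{\Omega^2+4\partial_ur\partial_vr}{2r^2}-2\partial_u\phi\,\partial_v\phi.\tag{2.4}$$
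The renormalised Hawking mass $\widetilde m$ is defined by
$$h\doteq-4\Omega^{-2}\partial_ur\partial_vr=1-\frac{2\widetilde m}r-\frac{r^2}3 .$$
In Schwarzschild–de Sitter of mass $M\in(0,1/3]$ we have $h=f_M(r)\doteq1-2M/r-r^2/3$. We write $r_M\le1$ for the smallest positive zero of $f_M$.

We describe only the left half of each spacetime. Constant-$u$ cones are outgoing, and $\partial_ur<0<\partial_vr$ near the centre. A *static sphere* is a Schwarzschild–de Sitter sphere with these signs. Extremal black hole horizon spheres, extremal white hole horizon spheres and Nariai spheres all have $r=1$ and $\partial_vr=0$. They have $\partial_ur<0$, $\partial_ur>0$ and $\partial_ur=0$ respectively.

### 2.2 The equations where $\partial_ur<0$

Put $\partial_r=(\partial_ur)^{-1}\partial_u$, keep $\partial_v$ at fixed $u$, and define
$$\kappa=-\frac{\Omega^2}{4\partial_ur},\quad\lambda=\partial_vr=\kappa h,\quad a=\partial_r\lambda,\quad P_j=\partial_r^j\psi,\quad P=P_1 .$$
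Then
$$\partial_r\log\kappa=r(\partial_r\phi)^2=\frac{(P-\phi)^2}r,\qquad\partial_r(r\lambda)=\kappa(1-r^2V),\tag{2.5}$$
$$\partial_vP=-a(P-\phi)+\kappa\mu r\phi,\qquad a=\frac{\kappa(1-r^2V)-\lambda}r.\tag{2.6}$$
Since $[\partial_r,\partial_v]=a\,\partial_r$, induction gives
$$\partial_vP_j=-jaP_j+F_j.\tag{2.7}$$
Here $F_j$ is a polynomial in $r^{\pm1},\kappa,\lambda,\psi,P_1,\dots,P_{j-1}$, and it is odd in $(\psi,P_1,\dots,P_{j-1})$.

On one outgoing cone we can normalise $v$ by $\kappa=1$. There
$$\partial_vr=h,\qquad\partial_v\widetilde m=\tfrac12r^2\big((\partial_v\phi)^2+\mu h\phi^2\big).\tag{2.8}$$

The restriction of $\phi$ to an outgoing cone is its *seed*. Together with the data on one sphere, it determines $r$, $\widetilde m$ and all transversal derivatives along the cone by ordinary differential equations. A smooth, compactly supported seed *glues two vacuum spheres to order $k$* if two conditions hold:

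- the values of $r$ and $\widetilde m$ and the signs of $\partial_ur$ and $\partial_vr$ at the two ends are those of the given spheres;
- the first $k$ transversal derivatives of $\phi$ vanish at both ends.

### 2.3 Local theory

We use three standard facts.

**(L) Local existence** (see [KU22, TdM26]). Smooth data on two intersecting null segments away from the centre determine a unique smooth solution near both segments, to their future or to their past. Such a solution extends across the outgoing segment: continue smoothly the data on the ingoing cone at its other end, and solve on the other side. The two halves join smoothly because their transversal derivatives obey the same transport equations.

**(C) Cauchy stability** [HE73, Ch. 7], [Rin09, Ch. 15]. On compact subsets of a development, the solution depends continuously on the Cauchy data in every $C^j$, with a fixed loss of derivatives.

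**(E) Extension principle** [Kom13], [TdM26, §7.1.3]. Suppose a compact double null rectangle, with its top vertex removed, lies in a maximal development. If $\iint\Omega^2<\infty$ and $r$ is bounded above and away from zero on it, then the vertex also lies in the development.

Since [Kom13] assumes $\Lambda=0$, we recall the argument for (E). Integrating (2.1) gives $\iint\Omega^2V<\infty$. Hence $\iint|\partial_u\partial_vr^2|$ and $\iint|\partial_ur\partial_vr|$ are finite. The coefficient in (2.3) is therefore integrable, so $\psi$ is bounded and $\iint|\partial_u\phi\partial_v\phi|<\infty$. Then (2.4) bounds $\log\Omega^2$, and bounds on all derivatives follow by integration.

## 3 The gluing theorems

The first result is an obstruction that holds for fields of arbitrary amplitude.

**Theorem I.** *Let $\mu\le1/4$. Suppose that a sphere in a $C^2$ solution has $r\le1$, $\phi=0$, $\partial_vr\ge0$ and $\partial_ur\ge0$. Then $\partial_ur\ge0$ on every earlier sphere of its outgoing cone. In particular, the cone contains no earlier static sphere and does not emanate from a regular centre.*

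The next two results are quantitative forms of Theorems B1, C2 and N of [TdM26].

**Theorem B.** *Let $0<M_-<M_+\le1/3$, $r_{M_+}\le R\le1$ and $k\in\mathbb N$. For all small $\tau>0$, a static sphere of mass $M_-$ and radius $R+O(\tau)$ can be glued to order $k$ to the Schwarzschild–de Sitter sphere with mass $M_+$, radius $R$ and $\partial_ur<0$. Along the gluing $\partial_ur<0$, $\partial_vr\ge0$ and $\phi=O(\sqrt\tau)$, and its length in the gauge $\kappa=1$ is $\tau$.*

**Theorem N.** *Let $\mu>1/4$ and $k\in\mathbb N$. There are static spheres with $r<1$ and mass arbitrarily close to $1/3$ that can be glued to order $k$ to a Nariai sphere. The same holds for an extremal white hole horizon sphere.*

The fourth result removes weak outgoing radiation to finite order.

**Theorem R.** *Fix $k\in\mathbb N$ and an outgoing segment of static spheres of mass $M\in(0,1/3)$, with $\kappa=1$. Replace its first sphere by one with the same radius, mass close to $M$, $\phi=0$ and small $P_1,\dots,P_k$. Then some smooth, compactly supported seed of size $O(\max_j|P_j|)$ gives $P_1=\dots=P_k=0$ at the last sphere.*

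The last result turns gluings of finite order into smooth spacetimes. A *regular cone* is an outgoing segment $C=\{u=0,\ v\le v_S\}$ starting at a centre, together with a smooth solution in a neighbourhood of $C$ and of its vertex. Its *development* is the part $\{u\ge0,\ v\le v_S\}$ of the maximal solution.

**Theorem S.** *There is an integer $\ell$ with the following property. Let $C$ be a regular cone on which $h>0$, ending at a sphere $S$ of radius $R$ and mass $M$.*

*(a) Every smooth prolongation of the seed along which $r>0$ is induced on a regular cone, and the development of $C$ is unchanged.*

*(b) Suppose $\phi$ vanishes to order $k\ge\ell+2$ at $S$. Fix $\delta>0$ and a compact subset of the development. For all sufficiently small $\eta>0$ the following holds.*

*Let a second smooth solution be given near an outgoing segment $C'$. Suppose its first sphere has radius $R$, mass $M+\eta$ and $\partial_ur<0<\partial_vr$, and that $\phi$ vanishes there to order $k$. Then $C'$, with this solution near it, is the final part of a regular cone. The new solution equals the old one in $\{u\ge\delta,\ v\le v_S-\delta\}$. Up to $v=v_S$ it is $\delta$-close to the old one in $C^{k-\ell}$, near $C$ and near the chosen compact set.*

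## 4 Proofs of the gluing theorems

### 4.1 Proof of Theorem I

Take $\Omega^2=1$ on the cone and write $'=\partial_v$ and $\lambda=r'$. Then
$$\lambda'=-r\phi'^2,\qquad(4r\partial_ur)'=r^2V-1.$$
Let the given sphere be at $v_1$, and let $v_0<v_1$. On $[v_0,v_1]$ we have $\lambda\ge0$ and $r\le1$. It suffices to prove the nonlinear Hardy inequality
$$\int_{v_0}^{v_1}(r^2V-1)\,dv\le0.\tag{4.1}$$

Define
$$A(r)=2\log\frac1r+2(1-r),\qquad z=\phi^2-A(r),\qquad G(r,\phi)=\frac r4\max(z,0).$$
The function $G^2$ is $C^1$. Since $r\log(1/r)\le1-r$, we have
$$0\le rA\le4(1-r).\tag{4.2}$$
We claim that, wherever $\lambda>0$,
$$\big(G^2/\lambda\big)'\ge r^2V-1.\tag{4.3}$$

Where $z\le0$, the left side vanishes, and (4.2) gives $r^2V-1\le r^2A/4-(1-r^2)\le0$.

Where $z>0$, we have $G_\phi=r\phi/2$ and $G_r=z/4+(1+r)/2$. Completing the square in $G\phi'/\lambda$ gives
$$\Big(\frac{G^2}\lambda\Big)'=2GG_r+2G_\phi\frac{G\phi'}\lambda+r\Big(\frac{G\phi'}\lambda\Big)^2\ge2GG_r-\frac{G_\phi^2}r=\frac{rz^2}8+\frac{r^2\phi^2}4-\frac{r(1+r)A}4 .$$
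By (4.2), the last expression is at least $r^2\phi^2/4-(1-r^2)$. Since $\mu\le1/4$, this proves (4.3).

Let $v_*$ be the first zero of $\lambda$ in $[v_0,v_1]$, or $v_1$ if there is none. On $[v_*,v_1]$ we have $\phi=0$, so the integrand of (4.1) is nonpositive there. For $v<v_*$,
$$4G\le\phi^2\le(v_*-v)\int_v^{v_*}\phi'^2\le(v_*-v)\frac{\lambda(v)}{r(v_0)} .$$
Thus $G^2/\lambda\to0$ as $v\uparrow v_*$. Integrating (4.3) over $[v_0,v_*)$ gives (4.1). ∎

### 4.2 Proofs of Theorems B and N

**Theorem B.** Choose $\chi_0,\dots,\chi_k\in C_c^\infty(-1,0)$ with disjoint supports and $\int\chi_j'^2=1$. For $\alpha\in\mathbb S^k$, take
$$\phi=s\sqrt\tau\,\sum_j\alpha_j\chi_j(v/\tau).$$
Solve (2.8) backwards from $(r,\widetilde m)=(R,M_+)$ at $v=0$. In the variable $v/\tau$, the system depends smoothly on $\tau$, $s$ and the $\alpha_j^2$. At $\tau=0$ its initial mass is $M_+-R^2s^2/2$. The implicit function theorem therefore gives $s(\alpha,\tau)>0$, bounded, continuous and even in $\alpha$, for which the initial mass is $M_-$.

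The initial sphere is static because $f_{M_-}(R)>0$, and $\partial_vr\ge0$ throughout by (2.2). Solve (2.7) backwards from zero. The initial value of $(P_1,\dots,P_k)$ is an odd continuous function of $\alpha$, so it has a zero by the Borsuk–Ulam theorem. ∎

**Theorem N.** Take $\Omega^2=1$ on $[0,1]$. For a nonzero $\chi\in C_c^\infty(-1,0)$, put $\chi_j=v^{-1/2}\chi(j+L^{-1}\log v)$ for $0\le j\le k$. These have disjoint supports, and
$$\int v^2\chi_j'^2=\big(\tfrac14+O(L^{-2})\big)\int\chi_j^2 .$$
Fix $L$ so large that this coefficient is less than $\mu$. Let $\phi=s\Phi$ with $\Phi=\sum\alpha_j\chi_j$ and $\alpha\in\mathbb S^k$. Prescribe $r(1)=1$, $r'(1)=0$, and $\partial_ur(1)=0$ or $\partial_ur(1)=s^3$.

Integrating $r''=-r\phi'^2$ gives $\int(1-r^2)=s^2\int v^2\Phi'^2+O(s^4)$. Hence, for small $s>0$,
$$4r\partial_ur(0)=-s^2\int_0^1(\mu\Phi^2-v^2\Phi'^2)\,dv+O(s^3)<0 .$$
The initial sphere is thus static, with $r<1$, and its mass tends to $1/3$ as $s\to0$. The transversal derivatives of $\phi$ are odd in $\alpha$, and we conclude as before. ∎

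### 4.3 Proof of Theorem R

The final values of $P_1,\dots,P_k$ depend smoothly on the initial sphere and on the seed. They vanish when the seed and the initial $P_j$ do. By the implicit function theorem, it suffices to show that their derivative with respect to the seed is onto $\mathbb R^k$. This is a linear gluing problem of the kind studied in [Are13].

In coordinates with $\partial_vr=-\partial_ur=f_M$, the linearised equation is
$$\partial_u\partial_v\psi=-W_0\psi,\qquad W_0=f_M\,(f_M'/r+\mu).$$
We use the classical Laplace cascade. Put $\psi_0=\psi$ and $\psi_1=\partial_u\psi$, and for $j\ge1$ define
$$L_j=\partial_u\log|W_0\cdots W_{j-1}|,\qquad\psi_{j+1}=\partial_u\psi_j-L_j\psi_j,\qquad W_j=W_{j-1}+\partial_vL_j .$$
Induction gives
$$\partial_v\psi_{j+1}=-W_j\psi_j.\tag{4.4}$$

Each $W_j$ is a rational function of $r$. As $r\to0$ we have $W_0\sim-4M^2r^{-4}$ and, inductively, $\partial_vL_j\sim-32jM^2r^{-4}$. Hence $W_j\sim-4(2j+1)^2M^2r^{-4}$, and no $W_j$ vanishes identically. We may therefore restrict to a subsegment on which $W_0,\dots,W_{k-1}$ are finite and nonzero. Where $\psi=0$, the vector $(\psi_1,\dots,\psi_k)$ is an invertible linear function of $(P_1,\dots,P_k)$.

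Given any final values, solve (4.4) backwards with $\psi_0=0$. Multiply the resulting $\psi_k$ by a cutoff equal to $0$ near the start and $1$ near the end. Then redefine $\psi_{k-1},\dots,\psi_0$ by $\psi_j=-\partial_v\psi_{j+1}/W_j$. The seed $\psi_0/r$ has compact support and takes zero initial values to the given final values. ∎

### 4.4 Proof of Theorem S

Take the symmetric hypersurface through $S$ tangent to $\nabla r$. It is spacelike, and we continue it inwards to a spacelike ball lying just to the future of $C$. Near $S$, let $\Phi=(\phi_0,\phi_1)$ be the value and the normal derivative of $\phi$, as functions of $r$. The constraints reduce to
$$g_0=h^{-1}dr^2+r^2g_{\mathbb S^2},\qquad k_0=\pm r\phi_1\partial_r\phi_0\,h^{-1}dr^2,$$
$$\partial_r\widetilde m=\tfrac12r^2\big(h(\partial_r\phi_0)^2+\phi_1^2+\mu\phi_0^2\big),\tag{4.5}$$
where the sign depends on conventions.

Thus any small smooth change of $\Phi$ in a fixed thin collar around $r=R$ gives smooth Cauchy data, unchanged on the inner side of the collar. Suppose the change is small in $C^{k-1}$. By (C), the sphere $r=R$ still lies on a regular cone, and the solution is close to the old one in $C^{k-\ell}$ on compact sets. By finite speed of propagation, it is unchanged in $\{u\ge\delta,\ v\le v_S-\delta\}$ if the collar is thin enough.

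For (b), let $\Phi'$ be the corresponding functions for the second solution. Let $\zeta$ be a cutoff equal to $1$ near $0$, and let $\chi$ be a bump function in the part $r<R$ of the collar. Replace $\Phi$ by
$$\Phi+\zeta\Big(\frac{r-R}{\delta_1}\Big)(\Phi'-\Phi)+(0,s\chi).$$
Since $\Phi'-\Phi$ vanishes to order $k-1$ at $R$, the middle term tends to zero in $C^{k-1}$ as $\delta_1\to0$.

Equation (4.5) is linear in $\widetilde m$. So the mass at $r=R$ is a quadratic polynomial in $s$, with leading coefficient bounded below by a positive constant and with constant term $M+o(1)$. Once $\delta_1$ is small, this mass equals $M+\eta$ for some $s=O(\sqrt\eta)$. The new data then agree with those of the second solution near $r=R$. The two solutions agree near that sphere, and so they join to a smooth solution near the concatenated cone.

For (a), use (L) to construct a solution near the prolonged part of the cone that agrees near $S$ with the old one in $\{u\ge0,\ v\le v_S\}$. Then $\Phi'=\Phi$ for $r\le R$, and the same argument applies with $s=0$. ∎

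## 5 Estimates in the black hole interior

In this section $C=\{u=0\}$ is a regular cone along which $\partial_ur<0$, $\partial_vr\ge0$, $r\le1$ and $\kappa=1$. By (2.8), $0\le h\le1$ on $C$. By (2.2), $\partial_ur<0$ and $\kappa\le1$ in its development.

Fix $\rho\in(0,1/4]$ with $\mu\rho^2\le1/8$. We assume throughout:

**(A1)** Apart from a compact slab along $C$, the region $\{v\le0\}$ is part of a flat FLRW solution. This part includes the big crunch from the centre to the end of the cone $v=0$. The spheres with $v=0$ and $r\le2\rho$ lie in it and are trapped.

Write $U(v)$ for the value of $u$ at which an ingoing cone ends. Write $\|P\|(v)$ for the supremum of $|P|$ over the part $r\ge\rho$ of that cone.

**Lemma 5.1.** *In $\{v\ge0\}$, all spheres with $r\le2\rho$ are trapped, and $r\to0$ at the end of every ingoing cone. Consequently, $\{r\ge\rho,\ 0\le v\le v_1\}$ is compact, and no outgoing cone enters it through $r=\rho$.*

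*Proof.* If $\partial_vr(u,v)\ge0$, then (2.2) gives $\partial_vr\ge0$ on $\{u\}\times[0,v]$. Hence $r(u,v)\ge r(u,0)>2\rho$, which proves the first claim.

Suppose $r$ is bounded below on the cone $v=v_1$. Then $U(v_1)<U(0)$, because trapped outgoing cones satisfy $r(u,v_1)\le r(u,0)$. By (2.2), the minimum of $r$ on an outgoing segment is attained at an end. So $r$ is bounded below on $[0,U(v_1))\times[0,v_1]$. Moreover $\iint\Omega^2=4\iint\kappa|\partial_ur|\le4v_1$. The first point of $\{U(v_1)\}\times[0,v_1]$ outside the development then contradicts (E). ∎

### 5.1 Bounded intervals of advanced time

**Lemma 5.2.** *Suppose $|\phi|\le B\le B_0$ and $r\le R$ on $C$ for $0\le v_0\le v\le v_1$. Then, for these $v$ and for $r\ge\rho$,*
$$\|P\|(v)+B\le e^{K(v-v_0)/\rho}\big(\|P\|(v_0)+B\big),\qquad|\phi|\le\frac R\rho\big(\|P\|(v)+B\big),$$
*where $K$ depends only on $\mu$, $B_0$ and $R/\rho$.*

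*Moreover, fix $\rho$ and bound $v_1-v_0$. If $B$ and $P_1,\dots,P_j$ on $\{v=v_0,\ u\le u_1,\ r\ge\rho\}$ tend to zero, then $P_1,\dots,P_j$ tend to zero uniformly on $\{v_0\le v\le v_1,\ u\le u_1,\ r\ge\rho\}$.*

*Proof.* Along an ingoing cone, let a dot denote $-r\partial_r$. Then $\dot\kappa=-\kappa\dot\phi^2$, so
$$(\kappa\phi^2)^{\boldsymbol\cdot}=\kappa(2\phi\dot\phi-\phi^2\dot\phi^2)\le1 .$$
Thus $\kappa\phi^2\le B_0^2+\log(R/\rho)$. Now (2.5) and (2.6) give $|\lambda|\le K$ and $|a|\le K/\rho$.

The bound on $\phi$ follows by integrating $P$ from $C$. Inserting it in (2.6) gives $|\partial_vP|\le(K/\rho)(\|P\|+B)$, and Grönwall's inequality applies. The argument is closed on any region $u\le u_1$, and induction on (2.7) gives the last statement. ∎

### 5.2 A red-shift estimate that survives at extremality

Fix an integer $N\ge4+8\mu$, and put
$$w(r)=\Big(\frac{\rho(1-r)}r\Big)^N .$$

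**Lemma 5.3.** *Let $E>0$ satisfy $\mu\rho^2E^2\le1/8$. Suppose that on $C$, for $0\le v_0\le v\le v_1$,*
$$\phi=0,\qquad r\le R\le1,\qquad rh\le\frac{\rho\,e^{-E^2}(1-R)^2}{8N}.$$
*If $R=1$, suppose also that $r=1$ and $P_1=\dots=P_{N+1}=0$ there. Assume that $\sup|P|/w<E$ on $\{v=v_0,\ r\ge\rho\}$. Then on $\{v_0\le v\le v_1,\ r\ge\rho\}$,*
$$|P|\le Ee^{-\gamma(v-v_0)}w,\qquad\kappa\ge e^{-E^2},\qquad\mu\psi^2\le\frac{1-r}8,$$
*where $\gamma=e^{-E^2}(1-R)/9$.*

*Proof.* The function $\Pi=P/w$ is continuous, and it vanishes on $C$ if $R=1$. Let $\mathcal E(v)=\sup_{r\ge\rho}|\Pi|$. Suppose there is a first time at which $\mathcal E=Ee^{-\gamma(v-v_0)}$, and work on that ingoing cone.

Since $\partial_r\big(r(1-r)w\big)\le-(N-1)w$, integrating $P$ from $C$ gives
$$|\phi|\le\frac{(1-r)w}{N-1}\,\mathcal E.\tag{5.1}$$
Hence $|\psi|\le E\rho(1-r)$, which gives the bound on $\mu\psi^2$, and so $1-r^2V\ge(1-r)/2$. Also $|P-\phi|\le2E(\rho/r)^N$, so (2.5) gives $\kappa\ge e^{-E^2}$. As $\partial_r(r\lambda)\ge0$, the hypothesis on $rh$ yields
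$$\lambda\le\frac{\kappa(1-r)^2}{8N}.$$

By (2.6),
$$\partial_v\Pi=-\beta\Pi+(a+\kappa\mu r)\frac\phi w,\qquad\beta=a-\frac{N\lambda}{r(1-r)} .$$
The preceding bounds give
$$a\ge\frac{3\kappa(1-r)}{8r},\qquad\beta\ge\frac23a\ge\frac{\kappa(1-r)}{4r}.$$
By (5.1), the source term is at most $(\frac32+4\mu)\beta\mathcal E/(N-1)\le\beta\mathcal E/2$ in absolute value.

At a point where $|\Pi|=\mathcal E$ we have $r<1$. Therefore $\partial_v|\Pi|\le-\beta\mathcal E/2<-\gamma\mathcal E$ there. By Lemma 5.1 the past outgoing segment from this point lies in $\{r\ge\rho\}$, so this contradicts the choice of a first time. The bound on $P$ follows, and the other two were derived from it above. ∎

### 5.3 A monotone quantity near the singularity

Put $Z=-rh$ and $\Theta=\mu r^3(1+\phi^2)$. In the trapped region let $\underline\kappa=-\Omega^2/(4\partial_vr)$, so that
$$-r\partial_vr=\kappa Z,\qquad-r\partial_ur=\underline\kappa Z .$$

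**Lemma 5.4.** *The quantity $\kappa(Z-\Theta)$ is nondecreasing to the future along ingoing cones. So is $\underline\kappa(Z-\Theta)$ along the trapped parts of outgoing cones. If $\mu\psi^2\le1/4$ for $\rho\le r\le2\rho$ on an ingoing cone with $v\ge0$, then $Z-\Theta\ge\rho/8$ at $r=\rho$.*

*Proof.* With a dot denoting $-r\partial_r$, (2.5) gives
$$\big(\kappa(Z-\Theta)\big)^{\boldsymbol\cdot}=\kappa r(1-r^2)+\kappa\mu r^3\big(3+2\phi^2-2\phi\dot\phi+(1+\phi^2)\dot\phi^2\big).$$
This is nonnegative, since $2\phi\dot\phi\le1+\phi^2\dot\phi^2$. Interchanging $u$ and $v$ gives the second claim.

For $\rho\le r\le2\rho$ we have $Z>0$ by Lemma 5.1. So
$$-\partial_rZ=1-r^2V+Zr(\partial_r\phi)^2\ge\tfrac12 .$$
At $r=\rho$ this gives $Z\ge\rho/2$, while $\Theta=\mu\rho^3+\mu\rho\psi^2\le3\rho/8$. ∎

## 6 Applications of the gluing results

### 6.1 Construction of the event horizon

Fix $M\in(0,1/3)$ and $k=N+\ell+2$. Call a cone as in Section 5 **$\varepsilon$-admissible** if, besides (A1), it satisfies:

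**(A2)** $\mu\psi^2<1/4$ on $\{v\ge0,\ \rho\le r\le2\rho\}$.

**(A3)** $\|P\|<\varepsilon$ on its last ingoing cone.

Conditions (A2) and (A3) are strict inequalities on compact sets, and Theorem S(b) alters the core only in a thin slab. Admissibility up to the sphere $S$ is therefore preserved by Theorem S(b) when $\delta$ is small.

**Step 1: the core.** Consider
$$g=4\rho^2b(t)^2(-dt^2+dx^2+x^2g_{\mathbb S^2}),\qquad\phi=\phi(t).$$
With $Q=b^2\,d\phi/dt$, the contracting solutions of (1.1) of this form satisfy
$$\frac{d(b^2)}{dt}=-\frac2{\sqrt3}\big(Q^2+4\rho^2b^6V\big)^{1/2},\qquad\frac{dQ}{dt}=-4\rho^2\mu b^4\phi .$$
These equations imply
$$\Big|b\frac{d\phi}{db}\Big|\le\sqrt3,\qquad\Big|Q\frac{dQ}{db}\Big|\le4\sqrt3\,\rho^2\mu b^5|\phi| .$$
Take $\phi=0$ and $Q=\sqrt3/2$ at $b^2=3/2$. On $0<b\le3$ we obtain $Q=\sqrt3/2+O(\rho^2)$ and $d(b^2)/dt=-1+O(\rho^2)$. So $b$ vanishes at a finite time, which we take to be $t=0$. We have
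$$r=2\rho bx,\qquad h=1-(1+O(\rho^2))\frac{x^2}{4t^2}.$$

Let $C$ be the cone $t-x=-4$, up to the sphere $S_0$ where $b^2=3/2$, and put $v=0$ there. Up to relative errors $O(\rho^2)$:

- $S_0$ has $t=-3/2$, $x=5/2$ and $h=11/36$;
- the cone $v=0$ is $t+x=1$;
- this cone is trapped for $r<4\rho$.

Thus (A1) holds for small $\rho$, and $\|P\|(0)$ is bounded independently of $\rho$.

We now prolong the seed, using Theorem S(a). First cut off the FLRW seed on $0\le v\le\delta\rho$. Since $\phi(S_0)=0$, this changes $h$ by $O(\delta)$, so $h$ stays positive for a fixed small $\delta$. On $[\rho,2\rho]$ take $\phi=s\chi(v/\rho)$ with $0\ne\chi\in C_c^\infty(1,2)$. Take $\phi=0$ elsewhere.

As long as $h(2\rho)\ge0$, equations (2.2) and (2.8) give $r\le9\rho$ and $cs^2\rho\le2\widetilde m\le r$ at $v=2\rho$, with $c>0$ independent of $\rho$. So there is a least $s_*>0$, bounded independently of $\rho$, for which $h(2\rho)=0$. The corresponding mass $M_*$ is positive and $O(\rho)$, and the corresponding radius is $r_{M_*}$.

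For $0\le s<s_*$, Lemma 5.2 bounds $P$ and $\phi$ on $\{0\le v\le2\rho,\ r\ge\rho\}$, independently of $\rho$ and $s$. Hence $\sup|P|/w<E$ at $v=2\rho$, with $E$ independent of $\rho$ and $s$. Now **fix** $\rho$ so small that $\mu\rho^2E^2\le1/8$, that (A2) holds up to $v=2\rho$, and that $20\rho<r_M/2$.

For $v\ge2\rho$, the cone solves $\partial_vr=f_{\widetilde m}(r)$ with constant $\widetilde m$. As $s\uparrow s_*$, its starting radius approaches the horizon radius. The hypotheses of Lemma 5.3, with $R=1/2$, therefore hold for a time that tends to infinity. At the end of this time $\|P\|\to0$, and (A2) holds throughout.

During the same time, $a=f_{\widetilde m}'(r)$ has a positive lower bound on $C$. By induction in (2.7), the values of $P_1,\dots,P_k$ on $C$ also tend to zero.

After this, the cone reaches $r=r_M/2$ within a time bounded independently of $s$. Apply Theorem R on a fixed short segment starting there. Its seed tends to zero as $s\uparrow s_*$, so Lemma 5.2 keeps $\|P\|$ and $\phi$ small.

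We conclude that, for every $\varepsilon>0$, there is an $\varepsilon$-admissible cone with $h>0$. Its last sphere has radius in $[r_M/2,\,3r_M/4]$ and mass $M_0$ close to $M_*$, and $\phi$ vanishes there to order $k$.

**Step 2: the subextremal horizon.** Take the gluing of Theorem B from mass $M_0+\eta$ to the horizon sphere of mass $M$. Precede it by the trivial seed, starting at the last radius of Step 1. Follow it by the exact horizon.

Solve backwards from exact Schwarzschild–de Sitter data at the horizon sphere, and extend across the cone by (L). This gives a smooth solution in which $\phi$ vanishes to order $k$ at the first sphere. Attach it to the cone of Step 1 by Theorem S(b).

The advanced time needed to reach the horizon sphere is bounded independently of $\varepsilon$, $\eta$ and $\tau$. By Lemma 5.2, $P$ and $\phi$ are $O(\varepsilon+\sqrt\tau)$ in $\{r\ge\rho\}$ up to that time. Lemma 5.3, with $R=r_M$ and $h=0$, preserves this bound for all later times.

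Just to the past of the exact part of the horizon, the solution is exactly Schwarzschild–de Sitter, and we continue it as such. Choose an outgoing cone slightly to the past of the horizon. It is regular, and it reaches the radius $(1+r_M)/2$ in the static region. Between this cone and the exact horizon we have $P=0$.

Relabel the new cone $u=0$, and the horizon $u=u_H>0$. We have obtained, for every $\varepsilon>0$, an $\varepsilon$-admissible cone that ends inside an exact static region of mass $M$. That region extends up to a portion of the horizon $u=u_H$.

**Step 3: the extremal horizon.** Repeat the attachment in Step 2, now using Theorem B from mass $M+\eta$ to the extremal black hole horizon sphere. Let $v_+$ be the advanced time at which the pulse ends. For small $\delta$, Theorem S(b) leaves unchanged a rectangle of the subextremal region with one edge on $u=u_H$.

We claim that $\sup|P|/w<1$ on $\{v=v_+,\ r\ge\rho\}$, if $\varepsilon$, $\delta$, $\eta$ and $\tau$ are small.

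- For $u\ge u_H$, (2.2) gives $r\le r_M$, so $w$ is bounded below. Lemma 5.2 gives $P=O(\varepsilon+\sqrt\tau)$.
- For $u\le u_H$, the data on the ingoing cone through the attachment sphere are $C^{N+1}$-close to vacuum. By Lemma 5.2, $P_{N+1}$ is small at $v=v_+$. Since every $P_j$ vanishes at $r=1$, Taylor's theorem gives $|P|\le o(1)(1-r)^N$.

This proves the claim. Lemma 5.3 now applies with $E=R=1$ for all $v\ge v_+$. In particular, (A2) holds for all $v\ge0$, and
$$\kappa\ge e^{-1},\qquad1-r^2V\ge\tfrac12(1-r)\qquad\text{on }\{v\ge v_+,\ r\ge\rho\}.\tag{6.1}$$

### 6.2 Gravitational collapse to the extremal black hole

*Proof of Theorem 1.1.* Choose a rectangle in the extremal black hole spacetime with top vertex $\mathcal P$. Identify its left future edge with the part $v\ge v_+$ of the cone just constructed. Identify its right future edge with the mirror image of this construction, carried out with $M'$. By uniqueness in (L), the solutions agree where they overlap.

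We obtain a smooth solution on the rectangle and in slabs to the past of both cones, reaching both centres. A spacelike curve from centre to centre, running through the slabs and the rectangle, defines $\Sigma\cong\mathbb S^3$. It meets neither cone.

The induced data form the extremal black hole, and Step 3 gives (i). The rest of the future development consists of the developments of the two cones. By symmetry we treat only the left one.

**The singular boundary.** For $v\le0$, the boundary is the FLRW crunch, which is spacelike and reaches the centre. For $v\ge0$, it is described by the nonincreasing function $U$. By (A2) and Lemma 5.4, $Z>\Theta$ wherever $v\ge0$ and $r\le\rho$.

*$U$ is strictly decreasing.* Let $0\le v_1<v_2$. The curve $\{r=\rho,\ v_1\le v\le v_2\}$ is compact. So Lemma 5.4 gives $-\partial_vr^2\ge c>0$ on $\{r\le\rho,\ v_1\le v\le v_2\}$. If $U(v_1)=U(v_2)$, then $r^2(u,v_1)\ge c(v_2-v_1)$ for $u$ near $U(v_1)$. This contradicts Lemma 5.1.

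*$U$ is continuous.* It is right-continuous because the development is open. Suppose that $U(v_1)<u_1<u_2<U(v_1-)$. Since $r$ decreases in $u$ and tends to zero at the end of the cone $v=v_1$, we have $r(u_1,v)\to0$ as $v\uparrow v_1$.

Choose $v'<v_1$ so that the compact segment $[u_1,u_2]\times\{v'\}$ lies in $\{r\le\rho\}$. Lemma 5.4, applied along outgoing cones, gives $-\partial_ur^2\ge c>0$ on $[u_1,u_2]\times[v',v_1)$. Thus $r^2(u_1,v)\ge c(u_2-u_1)$, a contradiction.

*$U(v)\to0$ as $v\to\infty$.* For $v\ge v_+$, (2.5), (6.1) and Lemma 5.4 give
$$-r\partial_vr\ge\frac{(1-r)^2}{4e}\quad\text{if }r\ge\rho,\qquad-r\partial_vr\ge\frac\rho{8e}\quad\text{if }r\le\rho.\tag{6.2}$$
An outgoing cone with $u>0$ has $r<1$ at $v=v_+$. By (6.2), $r^2$ then decreases along it at a rate bounded below, so the cone ends at finite $v$.

This proves (ii).

**Curvature and inextendibility.** Let $K_{\mathcal Q}$ be the Gauss curvature of $-\Omega^2du\,dv$. Using (2.2), the Kretschmann scalar equals
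$$4K_{\mathcal Q}^2+\frac{64}{r^2\Omega^4}\Big((\partial_u\partial_vr)^2+r^2(\partial_u\phi\,\partial_v\phi)^2\Big)+\frac{4(1-h)^2}{r^4}.$$
On trapped spheres this is at least $4r^{-4}$. In the core it is at least $12H^4$, where the Hubble rate $H$ diverges at the crunch. So it blows up along the whole singular curve, including the endpoint of the centre.

If there were a future $C^2$ extension, some timelike geodesic would leave the development in finite proper time with bounded curvature. It would have to end at $\mathcal P$, and so would eventually lie in the exact rectangle. There it has a conserved energy $E_0$ and angular momentum $J$, and
$$\Big(\frac{dr}{d\tau}\Big)^2=E_0^2-f_{1/3}(r)\Big(1+\frac{J^2}{r^2}\Big).$$
If $E_0\ne0$, it crosses one of the horizons and does not end at $\mathcal P$. If $E_0=0$, the double zero of $f_{1/3}$ at $r=1$ makes it complete. This proves (iii).

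**The apparent horizon.** The left apparent horizon is $\{u\ge0,\ \partial_vr=0\}$. Each outgoing cone with $u>0$ starts at the centre with $\partial_vr>0$ and ends at $r=0$. By (2.2), the zeros of $\partial_vr$ on it form a nonempty compact interval $I(u)$. We have $\partial_vr>0$ before this interval and $\partial_vr<0$ after it.

These strict signs persist for nearby $u$. So $I(u)$ is upper semicontinuous, and the union of the $I(u)$ over $u>0$ is connected. For small $u>0$, (6.2) gives $I(u)\subset[0,v_+]$. Hence this union accumulates at a point of the half-line $I(0)$, and the whole apparent horizon is connected.

If $\mathfrak m=0$, then $\partial_u\partial_vr^2<0$ for $u>0$. Together with (2.2), this shows that every sphere in the chronological future of a marginal sphere is trapped. The apparent horizon is then achronal, which completes (iv). ∎

### 6.3 Dynamical formation of the extremal white hole and of Nariai

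*Proof of Theorem 1.2.*

**(a)** Suppose $X$ is formed. On its rectangle $\phi=0$; when $\mathfrak m=0$ this holds after subtracting a constant. A sphere on the constant-$u$ future edge has $r=1$, $\partial_vr=0$ and $\partial_ur\ge0$. Its outgoing cone misses $\Sigma$, so it emanates from the left centre. This contradicts Theorem I.

**(b)** Carry out Steps 1 and 2 of Section 6.1. By Theorem N, choose a static sphere of mass $M_+\in(M,1/3)$ and radius $R\in((1+r_M)/2,\,1)$ that glues to order $k$ to the required sphere of $X$. The radius can be taken in this range because $R>r_{M_+}$ and $r_{M_+}\to1$ as $M_+\to1/3$.

Precede this gluing by that of Theorem B from mass $M+\eta$ to $(M_+,R)$, and precede that by the trivial seed. The concatenation is again a gluing of order $k$. Solve backwards from the data of $X$, attach the result by Theorem S(b), and choose $\Sigma$ as in Section 6.2.

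**(c)** Let the exact white hole horizon be $\{u=0,\ v\ge v_+\}$, and normalise $\Omega^2=4\partial_ur$ on it. Choose $\delta$ so that $\partial_ur>0$ on $[0,\delta]\times\{v_+\}$, and work in $\{0\le u\le\delta,\ v\ge v_+\}$.

As long as $r\ge1$, (2.1) shows that $r\partial_ur$ is nondecreasing in $v$. By continuity, $\partial_ur>0$ and $r\ge1$ throughout. By (2.2), $\Omega^2\ge4\partial_ur$. Integrating (2.1) in $u$ gives
$$r\partial_vr\ge\int_1^r(y^2-1)\,dy=\tfrac13(r-1)^2(r+2).\tag{6.3}$$
Each outgoing cone with $u>0$ therefore ends at finite $v$. By (L), this value of $v$ tends to infinity as $u\to0$.

Suppose $r$ were bounded on such a cone. It would then be bounded on the rectangle to its past. The ingoing line through the endpoint of the cone has a first point outside the development, at some $u>0$. Near this point $r$ is bounded below by a constant greater than $1$, so (2.1) gives $\iint\Omega^2<\infty$. This contradicts (E). Hence $r\to\infty$ at the end of every such cone.

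By (6.3), $\partial_v(1/r)\le-c<0$ for large $r$. Since $\Omega^2/\partial_vr$ is nondecreasing in $v$, integrating (2.1) in $v$ likewise gives $\partial_u(1/r)\le-c$ for large $r$, locally uniformly in $u>0$. The argument of Section 6.2 now applies with $1/r$ in place of $r^2$ and with $u$ and $v$ interchanged. It shows that the boundary is spacelike.

Finally, the affine lengths of the radial null geodesics that reach the boundary are $\int(\Omega^2/\partial_vr)\,dr$ and $\int(\Omega^2/\partial_ur)\,dr$. Both integrands are positive and nondecreasing, and $r\to\infty$, so both lengths are infinite. ∎
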